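\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PT}{\mathcal{P}_{\mathcal T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newenvironment{reference}[1]
  {\par\medskip\noindent\textbf{#1}\itshape\ }{\par\medskip}

\title{The Dimension of Measured Lamination Space\\ via Counting by Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ellefsen's formula for the dimensions of $\ML(M)$ and
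$\ML_0(M)$ in terms of least weight normal surfaces. The two sides of the formula
agree because each is the growth exponent of the number of essential surfaces of
weight at most $L$.
\end{abstract}

\tableofcontents

\section{Introduction}

Oertel \cite{Oer} assembled the weighted essential surfaces of a $3$-manifold $M$,
together with suitable limits, into the \emph{measured lamination space}
$\ML=\ML(M)$. The laminations that miss $\del M$ form a subspace $\ML_0$. Each of
these spaces is covered by finitely many cones of weights on branched surfaces, and
its dimension is the largest dimension of one of those cones.

Normal surface theory describes the same surfaces in another way. Tollefson
\cite{Tol} showed that the least weight surfaces in a triangulation fill out certain
faces of the projective solution space, the \emph{lw-faces}. Dunfield, Garoufalidis
and Rubinstein \cite{DGR} encoded the isotopies within such a face $C$ by a vector
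space $W_C$, and in their Conjecture 1.12 predicted that the numbers
$\dim C-\dim W_C+1$ determine $\dim\ML_0$. Ellefsen \cite{Ell} recently established
the conjecture in the following more general form.

\begin{reference}{Theorem \ref{thm:main}.}
Suppose the $3$-manifold $M$ is compact, orientable, irreducible and
$\del$-irreducible.
\begin{enumerate}[font=\upshape,itemsep=0pt]
\item For any material triangulation, $\dim\ML=\max_C\,(\dim C-\dim W_C+1)$,
where $C$ ranges over the complete essential lw-faces.
\item For any ideal triangulation, $\dim\ML_0=\max_C\,(\dim C-\dim W_C+1)$,
where $C$ ranges over the essential lw-faces.
\end{enumerate}
In both parts the maximum is the same whether or not $C$ is required to be complete.
\end{reference}

The word ``essential'' in (1) is automatic when $M$ is closed. It does not appear in
Ellefsen's statement, but his proof takes every complete face to be essential
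\cite[\S8]{Ell}, and we read the statement accordingly. Taken literally, the
definitions in \cite[\S2.4]{Ell} also admit faces carrying copies of components of
$\del M$, which represent no point of $\ML$. In Section \ref{sec:parallel} we compute
the maximum with those faces included; we do not claim that this number always equals
$\dim\ML$.

Ellefsen's proof matches individual cones. He places a branched surface over each
lw-face, pulls $W_C$ back to it, and proves that the two quotient cones are linearly
isomorphic. He then follows a generically chosen surface through Oertel's procedure
for removing product regions. We construct no map between cones, and so do not recover
that isomorphism. Instead we let $N(L)$ be the number of isotopy classes of essential
surfaces that can be made to meet the edges of the triangulation in at most $L$
points. Counting lattice points in Oertel's cones shows that $N(L)$ grows with
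exponent the left side of the formula. Counting lattice points over lw-faces shows
that the exponent is the right side.

Two lemmas make this work. Lemma \ref{lem:sizes} says that the least weight of a
surface is comparable to its total weight on one of Oertel's branched surfaces. Lemma
\ref{lem:essential} says that essential surfaces lie in essential faces; it holds in
every triangulation, so we need not pass to a $\del$-efficient one as is done in
\cite{DGR,Ell}. Beyond classical facts, we use only results of \cite{FO,Oer,Tol,DGR}
that are also inputs to \cite{Ell}. Each of them concerns just one side of the formula.

Counting surfaces as lattice points, in both kinds of cone, comes from \cite{DGR},
where surfaces are ordered by Euler characteristic. The link between the dimension of
a lamination space and the growth of its integral points is familiar for surfaces
from the work of Thurston and Mirzakhani \cite{Mir}, as is the compactness argument in
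Lemma \ref{lem:sizes}. Our observation is that ordering by weight gives a count which
is finite for every $M$ and can be estimated on the two sides separately. The
application to growth rates given in \cite{Ell} follows as well.

\begin{corollary}\label{cor:growth}
Let $M$ be as in the theorem, and suppose that it is atoroidal and contains a closed
essential surface. The number of isotopy classes of closed essential surfaces with
$\chi\ge-2n$ lies between two positive multiples of $n^{\dim\ML_0}$ for large $n$. If
$M$ is also acylindrical and has no closed nonorientable essential surface, this
number is asymptotic to $c\,n^{\dim\ML_0}$ for some $c>0$.
\end{corollary}

\section{Background and Conventions}

Fix $M$ as in the theorem and a triangulation $\T$ with $t$ tetrahedra, either
material or ideal. Surfaces are compact, nonempty, properly embedded and possibly
disconnected, and $\sim$ denotes isotopy. \emph{When $\T$ is ideal, all surfaces are
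required to be closed.} This lets us prove both parts of the theorem at once.

An orientable surface is \emph{essential} if each component is incompressible,
$\del$-incompressible and not $\del$-parallel; spheres and disks do not count as
incompressible. A $\del$-parallel component with boundary is a disk or is
$\del$-compressible. Hence an orientable, incompressible, $\del$-incompressible
surface is inessential exactly when it contains a parallel copy of a component of
$\del M$. We assume that some essential surface exists, since otherwise there are
neither laminations nor essential faces.

We write $|x|$ for the $\ell^1$ norm. The notation $a\lesssim b$ means that $a\le Kb$
for a constant $K$ independent of the surface in question, and $a\asymp b$ means
$a\lesssim b\lesssim a$. For functions of $L$, these bounds are required for all
large $L$.

\subsection{Branched Surfaces}

For a branched surface $\B$, let $\cone(\B)$ be the rational polyhedral cone of
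nonnegative real solutions of its branch equations. A vector in it is \emph{positive}
if all of its entries are. When positive vectors exist, they form the relative
interior of the cone. A positive integral vector $w$ determines a surface $\B(w)$.
The surface $\B(2w)$ is the frontier of a regular neighborhood of $\B(w)$, and so is
orientable.

For a closed curve $\gamma$ and a surface $F$, let $i(\gamma,F)$ be the least number
of intersections with $F$ of a transverse curve homotopic to $\gamma$. We use the
following results, in the form recorded in \cite[\S2.1 and \S8]{Ell}.

\begin{reference}{(Theorems 1.7, 3.5, 4.1, Lemma 3.6 and Proposition 4.7 of
\cite{Oer}; \cite{FO})}
There are branched surfaces $\B_1,\dots,\B_m$ in $M$, each admitting positive weights,
with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)},itemsep=0pt,leftmargin=3em]
\item Up to isotopy, the essential surfaces are exactly the orientable surfaces
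$\B_j(w)$ with $w$ positive and integral.
\item For fixed $j$, distinct such $w$ give non-isotopic surfaces.
\item For each $j$ and each homotopically nontrivial closed curve $\gamma$, the
function $w\mapsto i(\gamma,\B_j(w))$ extends to a continuous function
$\ell_\gamma\colon\cone(\B_j)\to\R_{\ge0}$, homogeneous of degree one. The map
$w\mapsto(\ell_\gamma(w))_\gamma$ is an embedding of $\cone(\B_j)$.
\end{enumerate}
The space $\ML$ lies in the union of these embedded cones and contains their
interiors.
\end{reference}

Thus $\dim\ML=\max_j\dim\cone(\B_j)$, which is the definition of dimension used in
\cite{Ell}. A lamination in $\ML_0$ is a limit of weighted closed essential surfaces,
and for positive $w$ the surface $\B_j(w)$ is closed exactly when $\B_j$ misses
$\del M$. So $\dim\ML_0$ is the same maximum, taken over the $\B_j$ that miss $\del M$;
compare \cite[\S1.11]{DGR}. When $\T$ is ideal we discard the other $\B_j$, after which
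(B1)--(B3) hold for closed surfaces. In either case, the number to be computed is
\[
  d=\max_j\dim\cone(\B_j).
\]

\subsection{Normal Surfaces}

A normal surface $F$ is determined by the vector $\vec F\in\Z^{7t}$ counting its
triangles and quadrilaterals of each type. Addition of compatible vectors corresponds
to cutting and pasting the surfaces along their intersection. As with branched
surfaces, a vector with even entries represents an orientable surface. The
\emph{weight} $\wt(F)$ is the number of points in which $F$ meets the edges of $\T$.
It is a linear function of $\vec F$ with positive coefficients, so
$\wt(F)\asymp|\vec F|$.

The nonnegative solutions of the matching equations that have weight one form a
rational polytope $\PT$. A subset $X\subseteq\PT$ \emph{carries} $F$ if $\vec F$ lies
in $\cone(X)=\R_{\ge0}X$. We consider only admissible faces $C$ of $\PT$, those for
which every nonzero integral point of $\cone(C)$ is a normal surface, and we write
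$C^\circ$ for the relative interior. Faces are cut out by setting coordinates to zero.
Therefore a face that carries $F$ carries each union of components of $F$, and a
surface carried by $C^\circ$ contains every disk type that occurs anywhere in $C$.

\subsection{Least Weight Surfaces}

Let $F$ be orientable, incompressible and $\del$-incompressible. Haken's normalization
procedure isotopes $F$ from any general position to a normal surface without
increasing its weight; see \cite[Chapter 3]{Mat}. Let $\|F\|$ denote the least weight
of a surface in general position isotopic to $F$. A normal representative of that
weight is an \emph{lw-surface}.

A face $C$ is an \emph{lw-face} if all the orientable surfaces it carries are
lw-surfaces. It is \emph{essential} if moreover all of them are essential. It is
\emph{complete} if it carries every lw-surface isotopic to one of them.

\begin{reference}{(Theorem 4.5 of \cite{Tol}; \S3 of \cite{DGR}, especially
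Theorem 3.5 and Corollary 3.7)}
Each lw-face $C$ has an associated rational subspace $W_C$, spanned by differences of
points of $C$. Setting $\dep(C)=\{x\in C:(x+W_C)\cap C^\circ\ne\varnothing\}$, we have:
\begin{enumerate}[label=\textup{(L\arabic*)},itemsep=0pt,leftmargin=3em]
\item Each lw-surface is carried by $\dep(C)$ for some complete lw-face $C$.
\item If $C$ carries orientable surfaces $F\sim G$, then $\vec F-\vec G\in W_C$.
\item If $\dep(C)$ carries orientable surfaces $F$ and $G$ with
$\vec F-\vec G\in W_C$, then $F\sim G$.
\end{enumerate}
\end{reference}

Corollary 3.7 of \cite{DGR} gives (L2) for the vectors rescaled to weight one, which
is equivalent because isotopic lw-surfaces have equal weight. Since weight vanishes on
$W_C$, in (L3) it is enough that $\dep(C)$ carry one of the surfaces and $C$ carry the
other. As in \cite[\S4]{DGR} and \cite{Ell}, this theory applies to closed surfaces in
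ideal triangulations too; that is how $W_C$ is defined in part (2) of the theorem.

\section{Comparison of Sizes}

An essential surface has one size on a branched surface and another in the
triangulation. We compare them through a third, which refers to neither. For a finite
set $\Gamma$ of closed curves, put $i(\Gamma,F)=\sum_{\gamma\in\Gamma}i(\gamma,F)$.

\begin{lemma}\label{lem:sizes}
There is a finite set $\Gamma$ of closed curves such that
\[
  \|F\|\asymp|w|\asymp i(\Gamma,F)
\]
for all orientable $F=\B_j(w)$ with $w$ positive and integral. In particular,
$\|F\|\asymp i(\Gamma,F)$ for all essential surfaces $F$.
\end{lemma}

\begin{proof}
We show that $\|F\|\lesssim|w|\lesssim i(\Gamma,F)\lesssim\|F\|$. The last assertion
then follows from (B1).

Put $\B_j$ in general position, so that it meets the edges of $\T$ transversely in
finitely many points, all off the branch locus. Draw $F$ close to $\B_j$. It has at
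most $|w|$ sheets near each of these points and meets the edges nowhere else. Hence
$\|F\|\lesssim|w|$.

The embedding in (B3) sends only $0$ to $0$. So the open sets $\{\ell_\gamma>0\}$ cover
the compact set $\{u\in\cone(\B_j):|u|=1\}$. Choose a finite $\Gamma$ that gives a
subcover for every $j$. Then $\sum_{\gamma\in\Gamma}\ell_\gamma$ has a positive minimum
on each of these compact sets, and homogeneity gives $|w|\lesssim i(\Gamma,F)$.

Finally, fix $\gamma\in\Gamma$ in general position, so that the triangles of $\T$ cut
it into some number $k$ of arcs. Isotope $F$ to an lw-surface missing the endpoints of
these arcs. The normal disks in a tetrahedron are disjoint and each one separates it.
Each arc can therefore be homotoped within its tetrahedron, keeping its ends fixed, to
cross every normal disk at most once. Thus
$i(\gamma,F)\le k|\vec F|\lesssim\|F\|$, and we sum over $\Gamma$.
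\end{proof}

\section{Essential Faces}

The next lemma lets us ignore inessential faces when counting essential surfaces.

\begin{lemma}\label{lem:essential}
If $C$ is an lw-face and $\dep(C)$ carries an essential surface $F$, then $C$ is
essential.
\end{lemma}

\begin{proof}
The rational affine space $\vec F+W_C$ meets the relative interior of $\cone(C)$, and
so does so in a rational point. By (L3), a suitable multiple of that point represents
a surface isotopic to a multiple of $F$. We may thus assume that $C^\circ$ carries $F$
and that $\vec F$ is even. Suppose $C$ is not essential. Then it carries a parallel
copy $P$ of a component $\Sigma$ of $\del M$.

\emph{Step 1: we can choose $P$ so that no surface carried by $C$ meets $\Sigma$.}
(For ideal $\T$ there is nothing to prove.) The vector $\vec F+2n\vec P$ represents an
lw-surface $H_n$ carried by $C^\circ$, and $\|H_n\|=\wt(F)+2n\wt(P)$ tends to infinity.
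On the other hand, $H_n$ is made by cutting and pasting near $P$, so it agrees with $F$
outside a fixed collar of $\Sigma$. The curves of $\Gamma$ can be homotoped out of that
collar, so $i(\Gamma,H_n)$ is bounded. By Lemma \ref{lem:sizes}, some $H_n$ is
inessential.

Replace $P$ by a $\del$-parallel component of this $H_n$, and $\Sigma$ by the
corresponding component of $\del M$. A component of $H_n$ meeting $\Sigma$ would be an
incompressible surface in the product between $P$ and $\Sigma$, with all its boundary
on $\Sigma$. It would then be $\del$-parallel by
\cite[Proposition 3.1 and Corollary 3.2]{Wal}, contradicting
$\del$-incompressibility. So $H_n$ misses $\Sigma$. Since $H_n$ contains every disk
type occurring in $C$, every surface carried by $C$ misses $\Sigma$.

\emph{Step 2: a multiple of $F$ has a component parallel to $\Sigma$.}
Let $Q$ be two parallel copies of $P$. As $C^\circ$ carries $F$, for large $k$ the even
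vector $2k\vec F-\vec Q$ represents an lw-surface $G$ carried by $C$. By Step 1, $G$ is
disjoint from a copy of $Q$ pushed close to $\Sigma$. Isotope this disjoint union to an
lw-surface $G'\sqcup Q'$, where $G'\sim G$ and $Q'\sim Q$.

By (L1), there is a complete lw-face $D$ such that $\dep(D)$ carries $G'\sqcup Q'$. The
face $D$ carries $G'$ and $Q'$, so by completeness it carries $G$ and $Q$, and hence
also their sum $2kF$. Now (L2) gives
\[
  2k\vec F-(\vec{G'}+\vec{Q'})=(\vec G-\vec{G'})+(\vec Q-\vec{Q'})\in W_D .
\]
By (L3), $2kF\sim G'\sqcup Q'$. This is impossible, because $2kF$ is essential and $Q'$
is $\del$-parallel.
\end{proof}

\section[Connecting Counts to ML]{Connecting Counts to $\ML$}

Let $N(L)$ be the number of isotopy classes of essential surfaces $F$ with
$\|F\|\le L$. We estimate it twice, each time using the elementary lattice point count
in the appendix.

\begin{thm}\label{thm:main}
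Suppose the $3$-manifold $M$ is compact, orientable, irreducible and
$\del$-irreducible.
\begin{enumerate}[font=\upshape,itemsep=0pt]
\item For any material triangulation, $\dim\ML=\max_C\,(\dim C-\dim W_C+1)$,
where $C$ ranges over the complete essential lw-faces.
\item For any ideal triangulation, $\dim\ML_0=\max_C\,(\dim C-\dim W_C+1)$,
where $C$ ranges over the essential lw-faces.
\end{enumerate}
In both parts the maximum is the same whether or not $C$ is required to be complete.
\end{thm}

\begin{proof}
Let $N_j(L)$ be the number of positive integral $w$ for which $\B_j(w)$ is orientable
and $\|\B_j(w)\|\le L$. By (B1) and (B2),
\[
  \max_j N_j(L)\le N(L)\le\sum_j N_j(L).
\]
Every even $w$ gives an orientable surface, and $\|\B_j(w)\|\asymp|w|$ by Lemma
\ref{lem:sizes}. So Claim \ref{claim:lattice}, with $W=0$, gives
$N_j(L)\asymp L^{\dim\cone(\B_j)}$. Therefore
\begin{equation}\label{eq:growth}
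  N(L)\asymp L^{d}. \tag{$*$}
\end{equation}

For an essential lw-face $C$, let $N_C(L)$ be the number of isotopy classes of
orientable surfaces of weight at most $L$ carried by $\dep(C)$. By (L1) and Lemma
\ref{lem:essential},
\[
  \max_{C\text{ essential}}N_C(L)\;\le\;N(L)\;\le
  \sum_{\substack{C\text{ essential}\\ \text{and complete}}}N_C(L).
\]
By (L2) and (L3), $N_C(L)$ is the number of cosets of $W_C$ containing the vector of
such a surface. Since $C^\circ\subseteq\dep(C)\subseteq C$ and
$\dim\cone(C)=\dim C+1$, Claim \ref{claim:lattice} gives
\[
  N_C(L)\asymp L^{\dim C-\dim W_C+1}.
\]
Compare exponents with \eqref{eq:growth}. The lower bound on $N(L)$ shows that
$\dim C-\dim W_C+1\le d$ for every essential lw-face. The upper bound shows that
equality holds for some complete one. As $d$ is $\dim\ML$ for material $\T$ and
$\dim\ML_0$ for ideal $\T$, the theorem follows.
\end{proof}

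\begin{proof}[Proof of Corollary \ref{cor:growth}]
Take $\T$ material if $M$ is closed and ideal otherwise, so that all surfaces are
closed and $d=\dim\ML_0$. Euler characteristic is linear in normal coordinates. It is
negative at each vertex of an essential lw-face, since $M$ is atoroidal. Thus
$-\chi\asymp\wt$ on the cones over these faces, which contain all essential
lw-surfaces by (L1) and Lemma \ref{lem:essential}. The first assertion now follows from
\eqref{eq:growth}. Under the additional hypotheses, \cite[Corollary 1.6]{DGR} says that
the count is asymptotic to $c\,n^e$ for some $c>0$ and some integer $e$. The first
assertion forces $e=d$.
\end{proof}

\section{Boundary-Parallel Components}\label{sec:parallel}

This section is not needed for the theorem. It records what the same count gives when
inessential faces are admitted. Let $\T$ be material, and let $\B_0$ be the empty
branched surface, whose cone is a point. For $0\le j\le m$, let $p_j$ be the number of
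components of $\del M$ that $\B_j$ misses, with parallel components counted once.

\begin{claim}
The maximum of $\dim C-\dim W_C+1$ over all complete lw-faces, essential or not, is
$\max_{0\le j\le m}\,(\dim\cone(\B_j)+p_j)$.
\end{claim}

\begin{proof}
By (B1) and the fact from \cite{Wal} used in Lemma \ref{lem:essential}, the
orientable, incompressible, $\del$-incompressible surfaces $F$ are obtained, up to
isotopy, as follows. Take an orientable $\B_j(w)$ with $w$ positive, which is empty if
$j=0$, and add $n_1,\dots,n_{p_j}\ge0$ copies of the boundary components that $\B_j$
misses. For fixed $j$, the isotopy class of $F$ determines $(w,n)$ by (B2).

The components of an lw-surface are lw-surfaces by (L1), so $\|\cdot\|$ is additive
over components. With Lemma \ref{lem:sizes}, this gives $\|F\|\asymp|w|+|n|$. Apply
Claim \ref{claim:lattice} to the cones $\cone(\B_j)\times\R_{\ge0}^{p_j}$. It shows
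that the number of classes with $\|F\|\le L$ grows with exponent
$\max_j(\dim\cone(\B_j)+p_j)$. The second count in the proof of Theorem
\ref{thm:main}, with the word ``essential'' deleted, identifies this exponent with the
maximum over all complete lw-faces.
\end{proof}

\section{Appendix}

\begin{claim}\label{claim:lattice}
Let $K\subseteq\R^n$ be a rational polyhedral cone and let $W$ be a rational subspace
of its span $V$. Suppose $A\subseteq K\cap\Z^n$ contains every point of $2\Z^n$ in the
relative interior of $K$, and $h\colon A\to\R$ satisfies $h(x)\asymp|x|$. Then the
number of cosets of $W$ meeting $\{x\in A:h(x)\le L\}$ is $\asymp L^{\dim K-\dim W}$.
\end{claim}

\begin{proof}
Put $r=\dim V/W=\dim K-\dim W$. Since $V$ and $W$ are rational, $V\cap\Z^n$ projects to
a lattice in $V/W$. The cosets being counted are points of this lattice in a ball of
radius $\lesssim L$, so their number is $\lesssim L^r$.

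Conversely, choose an integral point $v_0$ in the relative interior of $K$, and
integral points $v_1,\dots,v_r\in K$ that are linearly independent modulo $W$. The
points $2(v_0+a_1v_1+\dots+a_rv_r)$, for integers $0\le a_i\le\varepsilon L$, belong to
$A$ and lie in distinct cosets. If the constant $\varepsilon>0$ is small enough, they
all satisfy $h\le L$ once $L$ is large. There are at least $(\varepsilon L)^r$ of them.
\end{proof}

\end{document}
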